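\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ip{\mathcal{P}}
\def\iq{\mathcal{Q}}
\def\io{\mathcal{O}}
\def\Com{\mathcal{C}om}
\def\1{\mathbf{1}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Sy{\mathbb{S}}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Koszul operads with transcendental generating series]
{Koszul operads with differentially transcendental generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely generated Koszul operads with quadratic Gr\"obner
bases whose exponential generating series satisfy no algebraic differential
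equation. This disproves a conjecture of Khoroshkin and Piontkovski. We give
a 2-unitary version, show that no binary operad with a quadratic Gr\"obner
basis behaves in this way, and determine the exponents of 2-unitary Hopf
operads.
\end{abstract}

\keywords{operad, Koszul, 2-unitary, Gr\"obner basis, generating series,
differential transcendence, Hopf operad}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A basic problem on the growth of operads is to decide which sequences occur
as $\{\dim\ip(n)\}_{n\geq 0}$ when $\ip$ has good algebraic properties. The
sequence is recorded by the ordinary and the exponential generating series
$$G_{\ip}(t)=\sum_{n\geq 0}\dim\ip(n)\,t^n,\qquad
E_{\ip}(t)=\sum_{n\geq 0}\dim\ip(n)\,\frac{t^n}{n!}.$$
Throughout, operads are symmetric and linear over an arbitrary field $\Bbbk$.

Bao, Ye and Zhang \cite[Theorem 0.1]{BYZ} proved that $G_{\ip}$ is rational
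for every 2-unitary operad of polynomial growth. This confirms one case of a
general picture proposed by Khoroshkin and Piontkovski \cite{KP}. Most
familiar operads grow factorially, and for these the picture predicts that
$E_{\ip}$ is \emph{differentially algebraic}, which means that
$Q(t,E_{\ip},E_{\ip}',\dots,E_{\ip}^{(h)})=0$ for some nonzero polynomial $Q$.
A series without this property is \emph{differentially transcendental}.

\subsection{The conjecture of Khoroshkin and Piontkovski}
It is proved in \cite{KP} that $E_{\ip}$ is differentially algebraic if $\ip$
has a finite Gr\"obner basis whose leading terms satisfy a regularity
condition. Finite presentation alone gives much less control, as the
non-holonomic examples of Qi, Xu, Zhang and Zhao \cite{QXZZ} indicate.
Khoroshkin and Piontkovski conjectured that Koszulness is the right
hypothesis:
\begin{quote}
\emph{If $\ip$ is a finitely generated Koszul operad, then $E_{\ip}$ is
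differentially algebraic.}
\end{quote}
This is the operadic counterpart of the rationality conjecture of Polishchuk
and Positselski for Koszul algebras \cite{PP}. Laubie \cite{La} verified it
for set-operads with one binary generator.

Our main result shows that the conjecture is false. Call a family of series
\emph{differentially independent} if its members and all their derivatives
are algebraically independent over $\C(t)$.

\begin{theorem}
\label{thm0.1}
For every $d\geq 2$ there is a quadratic operad $\io_d$, generated by $d$
ternary operations, with the following properties.
\begin{enumerate}
\item[(1)] $\io_d$ has a finite quadratic Gr\"obner basis and is Koszul.
\item[(2)] $E_{\io_d}$ is differentially transcendental. More strongly, the
series $E_{\io_2},E_{\io_3},\dots$ are differentially independent.
\end{enumerate}
\end{theorem}

Thus the regularity condition in \cite{KP} cannot be removed. By part (2),
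the conjecture also cannot be repaired by allowing finitely many new
functions as coefficients of the differential equation. The operads are
given in Definition \ref{def3.1}. For $d=2$ the dimensions in arities
$1,3,5,7$ are $1,12,180,3640$.

\subsection{A 2-unitary example}
An operad $\ip$ is \emph{2-unitary} if $\ip(0)=\Bbbk\1_0$ is one-dimensional
and some $\1_2\in\ip(2)$, called a \emph{2-unit}, satisfies
$\1_2\circ(\1_0,\1)=\1=\1_2\circ(\1,\1_0)$. We write $\ip_{\geq1}$ for the
suboperad of positive arities.

\begin{theorem}
\label{thm0.2}
There is a finitely presented 2-unitary operad $\ip$, with a commutative and
associative 2-unit, such that $\ip_{\geq 1}$ is Koszul with a finite
quadratic Gr\"obner basis and $E_{\ip}$ is differentially transcendental.
\end{theorem}

\subsection{Binary operads}
Among operads with a quadratic Gr\"obner basis, the ternary generators in
Theorem \ref{thm0.1} cannot be replaced by binary ones.

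\begin{theorem}
\label{thm0.3}
\begin{enumerate}
\item[(1)] If $\ip$ is generated by finitely many binary operations and has a
quadratic Gr\"obner basis, then $E_{\ip}$ is differentially algebraic.
\item[(2)] There is an operad generated by three binary operations that has a
finite Gr\"obner basis of quadratic and cubic elements and a differentially
transcendental exponential generating series.
\end{enumerate}
\end{theorem}

We do not settle the conjecture for binary Koszul operads that have no
quadratic Gr\"obner basis. Our method also says nothing about its analogues
for plain operads and for associative algebras.

\subsection{Other results}
Monomial operads are closely related to consecutive pattern avoidance
\cite{DK2}. A permutation \emph{consecutively avoids} a set
$\Pi\subseteq\Sy_k$ if no $k$ adjacent entries are in the same relative order
as an element of $\Pi$. Differential equations are known for many such
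counting problems \cite{EN}, and there is computational evidence that they do
not always exist \cite{BCG}.

\begin{theorem}
\label{thm0.4}
There is a set $\Pi\subseteq\Sy_6$ such that the permutations consecutively
avoiding $\Pi$ have a differentially transcendental exponential generating
series.
\end{theorem}

The \emph{exponent} $\exp(\ip)=\limsup_n(\dim\ip(n))^{1/n}$ of a 2-unitary
operad lies in $\{1\}\cup[2,\infty]$, and every such value occurs
\cite[Theorem 0.8]{BYZ}. That paper leaves open whether a 2-unitary Hopf
operad can have a non-integer exponent. The answer depends on whether the
2-unit is required to be compatible with the coproduct.

\begin{theorem}
\label{thm0.5}
\begin{enumerate}
\item[(1)] Every $r\in\{1\}\cup[2,\infty]$ is the exponent of a locally
finite 2-unitary cocommutative Hopf operad.
\item[(2)] Let $\ip$ be a locally finite cocommutative Hopf operad with a
group-like 2-unit. Then either $\dim\ip(n)=(\dim\ip(1))^n$ for all $n$, or
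$\exp(\ip)=\infty$.
\end{enumerate}
\end{theorem}

Three older ideas lie behind Theorem \ref{thm0.1}. Segre products preserve
Koszulness \cite{BF}, and $\io_d$ is built from a Segre product of twisted
algebras. On series this is a Hadamard product, which need not preserve
differential algebraicity \cite{LR}. Finally, our transcendence proof follows
the strategy of Ostrowski's theorem on Dirichlet series \cite{Os}, although
our exponents tend to zero instead of infinity.

Section \ref{sec1} contains background. Section \ref{sec2} proves the
transcendence criterion. Theorems \ref{thm0.1} and \ref{thm0.2} are proved in
Section \ref{sec3}, Theorems \ref{thm0.3} and \ref{thm0.4} in Section
\ref{sec4}, and Theorem \ref{thm0.5} in Section \ref{sec5}.

\section{Preliminaries}
\label{sec1}

We follow \cite{LV} for operads and \cite{BYZ} for unitary operads.

\subsection{Differentially algebraic series}
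The following facts are standard.

\begin{lemma}
\label{lem1.1}
\begin{enumerate}
\item[(1)] If $f_1,\dots,f_s\in\C[[t]]$ are not differentially independent,
then there is a constant $c$ such that, for all $N$,
$$\trdeg_{\C}\C\bigl(t,\,f_l^{(j)}: 1\leq l\leq s,\ 0\le j\leq N\bigr)
\leq (s-1)N+c.$$
\item[(2)] A series $f$ is differentially algebraic if and only if
$\C(t,f,f',\dots)$ has finite transcendence degree. Such series form a ring.
\item[(3)] Let $g\neq0$ be differentially algebraic with $g(0)=0$. Then $f$
is differentially algebraic if and only if $f(g(t))$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the nonzero relations $Q\in\C[t][X_{l,j}]$ satisfied by the
$f_l^{(j)}$, choose one of least order $h$ and, subject to this, of least
degree. Let $X_{l,h}$ occur in $Q$. By minimality,
$\partial Q/\partial X_{l,h}$ does not vanish at the given series.
Differentiating the relation $i\geq1$ times therefore expresses $f_l^{(h+i)}$
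rationally in terms of $t$, the lower derivatives of $f_l$, and the
derivatives of order at most $h+i$ of the other series. The bound follows.

(2) This follows from part (1) with $s=1$.

(3) We have $f^{(j)}(g)=\bigl(\frac1{g'}\frac{d}{dt}\bigr)^jf(g)$. So the
derivatives of $f(g)$ and the series $f^{(j)}(g)$ generate the same extension
of $\C(t,g,g',\dots)$. Substitution of $g$ is an injective homomorphism of
$\C$-algebras, and the assertion follows from part (2).
\end{proof}

\subsection{Gr\"obner bases}
We use the theory of Dotsenko and Khoroshkin \cite{DK1}. An operad with
$\ip(0)=0$ is regarded as a shuffle operad. A free shuffle operad has a basis
of \emph{tree monomials}, which are rooted trees with decorated vertices and
labelled leaves. A total order on the monomials of each arity is
\emph{admissible} if shuffle compositions are strictly increasing in each
argument. Given a set of relations, a monomial is \emph{normal} if it is not
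divisible by the leading monomial of any of them. We need the following facts.
\begin{enumerate}
\item[(G1)] A set of defining relations is a Gr\"obner basis if and only if
the normal monomials are linearly independent in the quotient. They then form
a basis of the quotient \cite{DK1}.
\item[(G2)] A set of defining relations is a Gr\"obner basis if and only if
all S-polynomials reduce to zero. These come from pairs of leading monomials
that overlap in at least one vertex \cite{DK1}.
\item[(G3)] An operad with a quadratic Gr\"obner basis is Koszul
\cite{Ho,DK1}.
\end{enumerate}

Our generators will be operations without symmetry, whose input slots are
therefore distinguishable, together with at most one commutative binary
operation $\mu$. Consider the alphabet consisting of $\mu$ and all pairs
(generator without symmetry, slot). Order words in this alphabet first by
length and then lexicographically. For a monomial $T$ of arity $n$, let
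$w_i(T)$ be the word read along the path from the root to the leaf $i$.
Compare monomials by comparing the sequences $(w_1(T),\dots,w_n(T))$
lexicographically, and break ties by any fixed admissible order. We call the
result the \emph{path order}. It is a variant of the order used in
\cite{DK1}.

\begin{lemma}
\label{lem1.2}
The path order is admissible.
\end{lemma}

\begin{proof}
Graft $T'$ onto the leaf $i$ of $T$ by a shuffle composition. The leaves of
$T$ keep their relative order, with the smallest leaf of $T'$ in place of
$i$. The other leaves of $T'$ receive labels larger than this one and keep
their relative order. The leaf $j$ of $T'$ acquires the word
$w_i(T)w_j(T')$.

Suppose that the sequences of $T_1$ and $T_2$ first differ at the leaf $p$.
Leaves of $T'$ can precede the image of $p$ only if $i<p$, and then
$w_i(T_1)=w_i(T_2)$. So the two composites first differ at the image of $p$,
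and they differ there in the same direction. If instead $T'$ varies, only the
words at its own leaves change, and these have the common prefix $w_i(T)$.
Finally, equal sequences give equal sequences, so ties remain ties and are
broken by an admissible order.
\end{proof}

\section{Exponential sums with exponents tending to zero}
\label{sec2}

In this section $\Lambda\subset\C\setminus\{0\}$ is a bounded infinite set
whose only accumulation point is $0$. Sums of elements of $\Lambda$ may
contain repetitions, and the empty sum is $0$.

\begin{lemma}
\label{lem2.1}
Let $K\subset\C$ be countable and compact, and suppose that
$\sum_{\nu\in K}|b_\nu|<\infty$. If $\sum_{\nu\in K}b_\nu e^{\nu t}=0$ for
all $t$, then every $b_\nu$ is zero.
\end{lemma}

\begin{proof}
Let $S$ be the closure of $\{\nu: b_\nu\neq0\}$. Differentiating at $t=0$
gives $\sum b_\nu\nu^n=0$ for all $n\geq0$. Hence the function
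$\sum b_\nu/(z-\nu)$, which is holomorphic on $\C\setminus S$, vanishes for
large $|z|$. As $S$ is countable, $\C\setminus S$ is connected, so the
function vanishes identically. If $S$ were nonempty, it would have an
isolated point, because it is countable and compact. The coefficient at this
point would be nonzero and the function would have a pole there.
\end{proof}

Call $(\lambda_1,\dots,\lambda_k)\in\Lambda^k$ \emph{rigid} if its
rearrangements are the only ways of writing $\lambda_1+\dots+\lambda_k$ as a
sum of at most $k$ elements of $\Lambda$. The empty tuple is rigid.

\begin{lemma}
\label{lem2.2}
If $(\lambda_1,\dots,\lambda_{k-1})$ is rigid, then
$(\lambda_1,\dots,\lambda_{k-1},\lambda)$ is rigid for all but finitely many
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Put $\nu=\lambda_1+\dots+\lambda_{k-1}$. If the assertion fails, there are
distinct elements $\lambda(m)\in\Lambda$, for $m\geq1$, and equalities
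$$\nu+\lambda(m)=\kappa_1(m)+\dots+\kappa_k(m),\qquad
\kappa_i(m)\in\Lambda\cup\{0\},$$
in which $(\kappa_i(m))_i$ is not a rearrangement of
$(\lambda_1,\dots,\lambda_{k-1},\lambda(m))$. Note that $\lambda(m)\to0$.
After passing to a subsequence, each $\kappa_i(m)$ is either a nonzero
constant or tends to $0$. They are not all constant, since the $\lambda(m)$
are distinct. In the limit we find that $\nu$ is the sum of the nonzero
constant terms, of which there are at most $k-1$. By rigidity these terms are
exactly $\lambda_1,\dots,\lambda_{k-1}$. The remaining term then equals
$\lambda(m)$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm2.3}
Let $\Lambda$ be the disjoint union of infinite sets
$\Lambda_1,\dots,\Lambda_s$. Let $c_\lambda$, for $\lambda\in\Lambda$, be
nonzero complex numbers with $\sum|c_\lambda|<\infty$, and put
$$H_l(t)=\sum_{\lambda\in\Lambda_l}c_\lambda e^{\lambda t}.$$
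Then the functions $H_l^{(j)}$, for $1\leq l\leq s$ and $j\geq0$, are
algebraically independent over $\C$.
\end{theorem}

\begin{proof}
Fix $N$ and let $W=\C^s\otimes\C^{N+1}$. For $\lambda\in\Lambda_l$ put
$v_\lambda=e_l\otimes(1,\lambda,\dots,\lambda^N)\in W$. These vectors are
bounded. By the Vandermonde determinant, they still span $W$ after finitely
many of them are removed. The vector with entries $H_l^{(j)}(t)$, for
$j\leq N$, is
$$H(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{\lambda t}v_\lambda.$$
Suppose that $Q(H(t))=0$, where $Q$ is a polynomial on $W$ of degree
$D\geq1$. Write $Q(v)=\sum_{k=0}^DB_k(v,\dots,v)$, where $B_k$ is a symmetric
$k$-linear form and $B_D\neq0$. Expanding gives the absolutely convergent sum
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
0=\sum_{k=0}^D\ \sum_{\lambda_1,\dots,\lambda_k\in\Lambda}
c_{\lambda_1}\cdots c_{\lambda_k}\,B_k(v_{\lambda_1},\dots,v_{\lambda_k})\,
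e^{(\lambda_1+\dots+\lambda_k)t}.
\end{equation}
All exponents lie in the image of $(\Lambda\cup\{0\})^D$ under addition,
which is countable and compact. By Lemma \ref{lem2.1}, the total coefficient
of each exponential in \eqref{E2.3.1} is zero.

We now choose $\lambda_1,\dots,\lambda_D$ one at a time so that, for each
$k$, the tuple $(\lambda_1,\dots,\lambda_k)$ is rigid and the form
$B_D(v_{\lambda_1},\dots,v_{\lambda_k},-,\dots,-)$ is nonzero. This is
possible because Lemma \ref{lem2.2} excludes only finitely many values of
$\lambda_k$, and the remaining vectors $v_\lambda$ span $W$. By rigidity, the
total coefficient of $e^{(\lambda_1+\dots+\lambda_D)t}$ is a positive integer
multiple of
$c_{\lambda_1}\cdots c_{\lambda_D}B_D(v_{\lambda_1},\dots,v_{\lambda_D})$.
This is nonzero, a contradiction.
\end{proof}

The next corollary is the form in which we apply the theorem.

\begin{corollary}
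\label{cor2.4}
Let $R_l=\rho_l+\omega_l\Z$, for $1\leq l\leq s$ and $\omega_l\neq0$, be
pairwise disjoint subsets of $\C\setminus\{0\}$. Suppose that
$W_l(t)=\sum_nw_{l,n}t^n/n!$ satisfies
\begin{equation}
\label{E2.4.1}\tag{E2.4.1}
W_l'(t)=\gamma_l\sum_{\rho\in R_l}\frac1{(t-\rho)^2},\qquad\gamma_l\neq0,
\end{equation}
near $t=0$. Put $F_l(t)=\sum_nw_{l,n}t^n/(n!)^2$ and let $e\in\{0,1\}$. Then
the series $t^eF_1(t^2),\dots,t^eF_s(t^2)$ are differentially independent.
\end{corollary}

\begin{proof}
Comparing coefficients in \eqref{E2.4.1} gives
$w_{l,n}/n!=\gamma_l\sum_{\rho\in R_l}\rho^{-n-1}$ for $n\geq1$. Therefore
$$F_l'(t)=\sum_{n\geq1}\frac{w_{l,n}}{n!}\,\frac{t^{n-1}}{(n-1)!}
=\gamma_l\sum_{\rho\in R_l}\rho^{-2}e^{t/\rho}.$$
Apply Theorem \ref{thm2.3} with $\Lambda_l=\{1/\rho:\rho\in R_l\}$. It shows
that the series $F_l^{(j)}(t^2)$, for $j\geq1$, are algebraically independent
over $\C$. The field generated by $t$ and the derivatives of order at most
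$N$ of the $t^eF_l(t^2)$ contains $F_l^{(j)}(t^2)$ for all $j\leq N$. So its
transcendence degree is at least $sN$, and Lemma \ref{lem1.1}(1) finishes the
proof.
\end{proof}

\begin{example}
\label{ex2.5}
Euler's expansion of $1/\sin^2$ in partial fractions gives two instances of
\eqref{E2.4.1}.
\begin{enumerate}
\item[(1)] For $d\geq2$ let $\rho_d=\log\frac{d}{d-1}$ and
$$W_d(t)=\frac{e^t}{d-(d-1)e^t}=\frac{1}{(d-1)(e^{\rho_d-t}-1)}.$$
Then
$$W_d'(t)=\frac{1}{4(d-1)\sinh^2\frac{t-\rho_d}2}
=\frac1{d-1}\sum_{m\in\Z}\frac1{(t-\rho_d-2\pi im)^2}.$$
The numbers $\rho_d$ are positive and distinct, so the sets
$\rho_d+2\pi i\Z$ are pairwise disjoint and do not contain $0$.
\item[(2)] The series $\sec t+\tan t=-\cot(\frac t2-\frac\pi4)$ has
derivative $2\sum_{m\in\Z}(t-\frac\pi2-2\pi m)^{-2}$.
\end{enumerate}
\end{example}

\section{The Koszul operads}
\label{sec3}

\subsection{Definition and basis}

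\begin{definition}
\label{def3.1}
For $d\geq1$, let $\io_d$ be the operad generated by ternary operations
$a_1,\dots,a_d$ without symmetry, subject to the following relations for all
$i$ and $j$:
\begin{align}
\label{E3.1.1}\tag{E3.1.1}
a_i(x,a_j(x',y',z'),z)&=0=a_i(x,y,a_j(x',y',z')),\\
\label{E3.1.2}\tag{E3.1.2}
a_i(a_j(x,y',z'),y,z)&=a_i(a_j(x,y',z),y,z'),\\
\label{E3.1.3}\tag{E3.1.3}
a_i(a_i(x,y',z'),y,z)&=a_i(a_i(x,y,z'),y',z).
\end{align}
\end{definition}

A monomial is a \emph{comb} if the second and third slots of every vertex
hold leaves. A comb with $n$ vertices has the form
\begin{equation}
\label{E3.1.4}\tag{E3.1.4}
a_{i_1}\bigl(a_{i_2}(\cdots a_{i_n}(x,y_n,z_n)\cdots,y_2,z_2),y_1,z_1\bigr),
\end{equation}
where $x$, the $y_k$ and the $z_k$ are the labels $1,\dots,2n+1$ in some
order. A \emph{run} is a maximal interval of positions $k$ on which $i_k$ is
constant. The \emph{type} of the comb consists of the label $x$, the word
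$i_1\cdots i_n$, the set $\{z_1,\dots,z_n\}$ and, for each run, the set of
labels $y_k$ in that run.

\begin{proposition}
\label{pro3.2}
The relations \eqref{E3.1.1}--\eqref{E3.1.3}, with their variables labelled
in all possible ways, form a Gr\"obner basis for the path order. The operad
$\io_d$ has a basis indexed by the types.
\end{proposition}

\begin{proof}
The two monomials of \eqref{E3.1.2} have the same path words except at the
leaves $z$ and $z'$. The smaller monomial is the one in which the smaller of
these two labels is attached to the root, since its word then has length one
instead of two. So the leading monomial has the larger label at the root.
The same holds for $y$ and $y'$ in \eqref{E3.1.3}. It follows that the normal
monomials are the combs \eqref{E3.1.4} in which $z_1<\dots<z_n$ and the $y_k$
increase along each run. Each type contains exactly one of them.

Let $\tau$ be the linear map from the free operad to the vector space with
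basis the types that sends a comb to its type and every other monomial to
zero. The ideal generated by \eqref{E3.1.1} is spanned by the monomials that
are not combs. The ideal generated by \eqref{E3.1.2} and \eqref{E3.1.3} is
spanned by differences $T-T'$, where $T'$ is obtained from $T$ as follows.
Choose two vertices, one in the first slot of the other. Then exchange the
subtrees in their third slots or, if the two vertices carry the same
generator, those in their second slots. Either neither $T$ nor $T'$ is a
comb, or both are combs of the same type.

Thus $\tau$ factors through $\io_d$. It maps the normal monomials bijectively
onto the types, so they are linearly independent in $\io_d$. Now apply (G1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Part (1) follows from Proposition \ref{pro3.2} and (G3).

(2) Let $w_{d,n}$ be the number of ordered partitions of an $n$-set into
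nonempty blocks, with each block coloured by one of $1,\dots,d$ and adjacent
blocks coloured differently. For $k\geq1$ blocks there are $d(d-1)^{k-1}$
colourings. Hence
$$\sum_{n\geq0}w_{d,n}\frac{t^n}{n!}
=1+\sum_{k\geq1}d(d-1)^{k-1}(e^t-1)^k=\frac{e^t}{d-(d-1)e^t}.$$
A type of arity $2n+1$ amounts to a choice of $x$, a choice of the set
$\{z_1,\dots,z_n\}$, and such a coloured partition of the remaining $n$
labels. There are no types of even arity. By Proposition \ref{pro3.2},
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\dim\io_d(2n+1)=(2n+1)\binom{2n}{n}w_{d,n},\qquad
E_{\io_d}(t)=t\sum_{n\geq0}w_{d,n}\frac{t^{2n}}{(n!)^2}.
\end{equation}
The assertion follows from Corollary \ref{cor2.4} and Example
\ref{ex2.5}(1).
\end{proof}

\begin{remark}
\label{rem3.3}
For $d=1$ we have $w_{1,n}=1$, so $G_{\io_1}(t)=t(1-4t^2)^{-3/2}$. Thus a
Koszul operad with a finite quadratic Gr\"obner basis and exponent $2$ can
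have an irrational ordinary generating series.
\end{remark}

\subsection{Adding a unit}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $\iq$ be the coproduct of the operads $\Com_{\geq1}$ and $\io_2$. Let
$\ip$ be the operad of $\iq$-algebras in which the commutative product $\mu$
has a unit, and $a_1,a_2$ vanish whenever one of their arguments is the unit.
It is finitely presented.

Let $B$ be the free $\iq$-algebra on a vector space $V$. Adjoin a unit to
$B$, and extend $a_1,a_2$ by zero on triples that contain the unit. If a
variable in \eqref{E3.1.1}--\eqref{E3.1.3} is replaced by the unit, then
every term vanishes. So $\Bbbk\oplus B$ is a $\ip$-algebra. A morphism of
$\iq$-algebras from $B$ to a $\ip$-algebra extends uniquely to a morphism of
$\ip$-algebras on $\Bbbk\oplus B$. Therefore $\Bbbk\oplus B$ is the free
$\ip$-algebra on $V$. This shows that $\ip(0)=\Bbbk$ and $\ip_{\geq1}=\iq$,
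and $\mu$ is a 2-unit.

For the path order, the relations
$$\mu(\mu(1,2),3)-\mu(1,\mu(2,3)),\qquad \mu(\mu(1,3),2)-\mu(1,\mu(2,3))$$
have their first terms as leading monomials. They leave one normal monomial
in each arity, so they form a Gr\"obner basis of $\Com_{\geq1}$ by (G1).
Their leading monomials cannot overlap those of $\io_2$, because the
generators are different. By (G2), the union of the two Gr\"obner bases is a
Gr\"obner basis of $\iq$. By (G3), $\iq$ is Koszul.

Let $f=E_{\iq}=E_{\ip}-1$. Write $f=t+g+h$, where $g$ counts the normal
monomials with root $\mu$ and $h$ counts those with root $a_1$ or $a_2$. Cut
off the largest subtree at the root whose vertices all belong to one factor
of the coproduct. This gives
$$g=e^{t+h}-1-(t+h),\qquad h=E_{\io_2}(t+g)-(t+g).$$
Hence $t+h=\log(1+f)$, and
$$f=E_{\io_2}(u),\qquad\text{where }u=t+g=t+f-\log(1+f).$$
If $f$ were differentially algebraic, then so would be $u$, and then
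$E_{\io_2}$, by Lemma \ref{lem1.1}(2,3). This contradicts Theorem
\ref{thm0.1}.
\end{proof}

\section{Binary operads and consecutive patterns}
\label{sec4}

The first proof is an inclusion--exclusion argument in the style of the
cluster method \cite{GJ}.

\begin{proof}[Proof of Theorem \ref{thm0.3}(1)]
Let $C$ be the finite set of binary generators of the shuffle operad. The
monomials with two vertices have the shapes
$$c(1,c'(2,3)),\qquad c(c'(1,2),3),\qquad c(c'(1,3),2),$$
and by (G1) the monomials avoiding a certain set of these form a basis of
$\ip$. Let $y_c$ be the exponential generating series of the normal monomials
with root $c$. Call a normal monomial \emph{allowed for $c$} if it is a
single leaf, or if its root $c'$ is such that $c(1,c'(2,3))$ is normal. Let
$z_c$ be the series of these monomials. It is the sum of $t$ and some of the
$y_{c'}$.

Take a monomial of arity at least two, and follow the path from its root to
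its smallest leaf. Let $c_1,\dots,c_r$ be the vertices on this path, and let
$T_k$ be the other subtree at $c_k$. Every distribution of the remaining
labels among the $T_k$ can occur. The monomial is normal if and only if each
$T_k$ is allowed for $c_k$ and each pair of consecutive vertices on the path
forms a normal monomial. The last condition depends only on $c_k$, $c_{k+1}$
and the relative order of the smallest labels $\min T_k$ and $\min T_{k+1}$.
So its indicator function can be written as
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
\alpha_{c_kc_{k+1}}+\beta_{c_kc_{k+1}}\,[\min T_k<\min T_{k+1}],
\end{equation}
where $\alpha$ and $\beta$ are integer $C\times C$ matrices and the bracket
is $1$ or $0$ according as the inequality holds or not.

Consider nonempty sequences $(c_1,T_1),\dots,(c_r,T_r)$ in which $T_k$ is
allowed for $c_k$ and $\min T_1<\dots<\min T_r$. Give such a sequence the
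weight $\prod_k\beta_{c_kc_{k+1}}$. Let $R_{cc'}(t)$ be the weighted
exponential generating series of those with $c_1=c$ and $c_r=c'$. The
smallest label lies in $T_1$, so the matrix $R=(R_{cc'})$ satisfies
\begin{equation}
\label{E4.0.2}\tag{E4.0.2}
R'=\operatorname{diag}(z_c')\,(I+\beta R),\qquad R(0)=0.
\end{equation}
Now expand the product over $k$ of the factors \eqref{E4.0.1}, and cut the
path wherever the term $\alpha$ is chosen. Since deleting the smallest leaf
corresponds to differentiation, we get
\begin{equation}
\label{E4.0.3}\tag{E4.0.3}
y_c'=\sum_{c'}(R+R\alpha R+\cdots)_{cc'}
=\sum_{c'}\bigl(R(I-\alpha R)^{-1}\bigr)_{cc'}.
\end{equation}
Let $K$ be the field generated over $\C$ by the entries of $R$. By
\eqref{E4.0.3} it contains every $y_c'$, and hence every $z_c'$. By
\eqref{E4.0.2} it is closed under differentiation. So $K$ is a finitely
generated field containing all derivatives of positive order of
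$E_{\ip}=t+\sum_cy_c$. The assertion follows from Lemma \ref{lem1.1}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}(2)]
Take binary generators $b_1,b_2,c$ without symmetry. Set equal to zero every
composition of two generators in the second slot, as well as
$b_i(b_j(x,y'),y)$ and $c(c(x,z'),z)$. Impose in addition, for $i=1,2$,
\begin{align*}
c(b_i(c(x,z'),y),z)&=c(b_i(c(x,z),y),z'),\\
b_i(c(b_i(x,y'),z),y)&=b_i(c(b_i(x,y),z),y').
\end{align*}
Call the resulting operad $\mathcal{B}$.

The monomials that survive the quadratic relations are the combs in which $c$
alternates with letters from $\{b_1,b_2\}$. Define the runs of such a comb
after deleting the letters $c$ from its word. Its type consists of the label
$x$, the word, the set of labels attached to the letters $c$, and the set of
labels attached to each run.

As in Proposition \ref{pro3.2}, the leading monomial of a cubic relation has
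the larger of the two exchanged labels at the root. So a surviving comb is
normal exactly when its labels increase away from the root along the letters
$c$ and along each run. Each type contains one normal comb. An exchange
prescribed by a cubic relation either relates two monomials that do not
survive, or relates two combs of the same type. The argument of Proposition
\ref{pro3.2} therefore shows that the relations form a Gr\"obner basis and
that the types index a basis of $\mathcal{B}$.

An alternating word of length $2n\geq2$ either begins or ends with $c$. Hence
$\dim\mathcal{B}(2n+1)=2\dim\io_2(2n+1)$ for $n\geq1$, and
$$E_{\mathcal{B}}(t)-E_{\mathcal{B}}(-t)=4E_{\io_2}(t)-2t.$$
By Lemma \ref{lem1.1} and Theorem \ref{thm0.1}, $E_{\mathcal{B}}$ is
differentially transcendental.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
For $\sigma\in\Sy_n$ put $D(\sigma)=\{i\leq n-2:\sigma(i)>\sigma(i+2)\}$, and
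let $\Pi=\{\sigma\in\Sy_6:|D(\sigma)|\neq1\}$. For $n\geq6$, a permutation
$\sigma$ consecutively avoids $\Pi$ if and only if every four consecutive
elements of $\{1,\dots,n-2\}$ include exactly one element of $D(\sigma)$.
Equivalently, $D(\sigma)$ is one of the four residue classes modulo $4$ in
this interval.

Let $n=2m\geq6$, and split $\sigma$ into its subsequences in odd and in even
positions. The condition says that one subsequence is increasing and the
other is alternating, starting with either an ascent or a descent. So there
are $4\binom{2m}{m}e_m$ such permutations, where $e_m$ counts the alternating
permutations of length $m$ that start with an ascent. By Andr\'e's formula,
$\sum e_mt^m/m!=\sec t+\tan t$.

If $A(t)$ is the series in question, then $A(t)+A(-t)$ differs from
$8\sum_me_mt^{2m}/(m!)^2$ by a polynomial. The latter series is
differentially transcendental by Corollary \ref{cor2.4} and Example
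\ref{ex2.5}(2). By Lemma \ref{lem1.1}, so is $A(t)$.
\end{proof}

\section{Exponents of 2-unitary Hopf operads}
\label{sec5}

A \emph{cocommutative Hopf operad} is an operad in the category of
cocommutative counital coalgebras. The linear span of an operad in sets is an
example, with every basis element group-like.

\begin{proof}[Proof of Theorem \ref{thm0.5}(1)]
Let $Y_2,Y_3,\dots$ be finite sets, and let $\Omega$ be the disjoint union of
these sets and two further points $o$ and $g$. For $I\subseteq\{1,\dots,n\}$
with $|I|\geq2$ and $y\in Y_{|I|}$, define $y_I\colon\Omega^n\to\Omega$ by
$$y_I(\omega_1,\dots,\omega_n)=
\begin{cases}y,&\text{if }\omega_i=g\text{ for all }i\in I,\\
o,&\text{otherwise.}\end{cases}$$
Let $X(n)$ consist of these maps, the projections $p_1,\dots,p_n$, and the
constant map $o_n$ with value $o$. These maps are pairwise distinct.

Substituting a projection into a variable $i\in I$ of $y_I$ gives a map
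$y_{I'}$ with $|I'|=|I|$. Substituting any other element of $X$ there gives a
constant map with value $o$, because that element never takes the value $g$.
All remaining partial compositions only add or remove variables on which the
map does not depend. So $X$ is a suboperad of the endomorphism operad of the
set $\Omega$.

The Hopf operad $\ip=\Bbbk X$ has $\ip(0)=\Bbbk o_0$. The element
$\1_2=p_1+p_2-o_2$ is a 2-unit, since substituting $o_0$ into either variable
gives $\1+o_1-o_1=\1$. Moreover,
$$\dim\ip(n)=1+n+\sum_{k\geq2}\binom nk|Y_k|.$$
For $2\leq r<\infty$ take $|Y_k|=\lfloor(r-1)^k\rfloor$, which lies between
$\frac12(r-1)^k$ and $(r-1)^k$. Then $\exp(\ip)=r$ by the binomial theorem.
For $r=1$ take every $Y_k$ empty, and for $r=\infty$ take $|Y_k|=k!$.
\end{proof}

The proof of part (2) adapts the familiar fact that products of primitive
elements of a Hopf monoid are linearly independent, see \cite{AM}. It does
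not require the 2-unit to be associative.

\begin{proof}[Proof of Theorem \ref{thm0.5}(2)]
Applying the counit $\varepsilon$ to $\1_2\circ(\1,\1_0)=\1$ gives
$\varepsilon(\1_0)=1$, so $\1_0$ is group-like. For
$I\subseteq\{1,\dots,n\}$, let $\pi^I\colon\ip(n)\to\ip(|I|)$ be the map that
substitutes $\1_0$ into the variables outside $I$. It is a coalgebra map, and
$\pi^\emptyset(\theta)=\varepsilon(\theta)\1_0$. The elements
$\1_n=\1_2\circ(\1_{n-1},\1)$, with $\1_1=\1$, are group-like and satisfy
$\pi^{\{i\}}(\1_n)=\1$ for every $i$.

For a decomposition $M=(I_1,\dots,I_r)$ of $\{1,\dots,n\}$ into disjoint,
possibly empty, subsets, put
$$\Phi_M=(\pi^{I_1}\otimes\dots\otimes\pi^{I_r})\Delta^{(r)},$$
where $\Delta^{(r)}$ is the iterated coproduct with $r$ factors. Write
$\Phi_n\colon\ip(n)\to\ip(1)^{\otimes n}$ for the map given by the
decomposition into singletons. By coassociativity and cocommutativity,
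\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
\Phi_n=(\Phi_{|I_1|}\otimes\dots\otimes\Phi_{|I_r|})\,\Phi_M
\end{equation}
up to the order of the tensor factors.

Given $\theta_j\in\ip(|I_j|)$, let $\Theta_M$ be the element
$\1_r\circ(\theta_1,\dots,\theta_r)$, relabelled so that the variables of
$\theta_j$ are the elements of $I_j$ in increasing order. Composition is a
coalgebra map and $\1_r$ is group-like. Hence, for any decomposition $M'$,
the tensor $\Phi_{M'}(\Theta_M)$ is a multilinear function of the tensors
$\Phi_{M'|I_j}(\theta_j)$, where $M'|I_j$ is the decomposition induced on
$I_j$. When $M'=M$, the counit axiom and the equalities
$\pi^{\{j\}}(\1_r)=\1$ give
\begin{equation}
\label{E5.0.2}\tag{E5.0.2}
\Phi_M(\Theta_M)=\theta_1\otimes\dots\otimes\theta_r.
\end{equation}
In particular every $\Phi_n$ is surjective. If all of them are injective,
then $\dim\ip(n)=(\dim\ip(1))^n$.

Otherwise let $k$ be minimal such that $\Phi_k$ kills some $\theta\neq0$.
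Then $k\geq2$. By \eqref{E5.0.1} and minimality, $\Phi_N(\theta)=0$ for every
decomposition $N$ of $\{1,\dots,k\}$ into subsets of size less than $k$. Let
$M$ range over the partitions of $\{1,\dots,kr\}$ into $r$ blocks of size
$k$, with the blocks ordered by their least elements, and form $\Theta_M$
with every $\theta_j$ equal to $\theta$. If $M'\neq M$ is another such
partition, then $M'$ splits some block of $M$, so $\Phi_{M'}(\Theta_M)=0$.
Together with \eqref{E5.0.2}, this shows that the $\Theta_M$ are linearly
independent. Therefore
$$\dim\ip(kr)\geq\frac{(kr)!}{(k!)^r\,r!}\qquad\text{for all }r\geq1.$$
As $k\geq2$, it follows that $\exp(\ip)=\infty$.
\end{proof}

\end{document}
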